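\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\COSH}{\mathbf{cosh}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title[Cauchy kernels on causal spaces]{Cauchy kernels for the holomorphic horospherical transform on all non-compactly causal spaces}
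\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the holomorphic horospherical transform is a Cauchy type integral on every non-compactly causal symmetric space, as expected by Gindikin, Kr\"otz and \'Olafsson. The kernel is explicit. We determine when it can be chosen rational, and when it can be given by a single meromorphic function.
\end{abstract}
\maketitle

\section*{Introduction}

A non-compactly causal (NCC) symmetric space $Y=G/H$ is the Shilov boundary of a Stein domain $D\subset Y_\C$ which contains the Riemannian symmetric space $X=G/K$ \cite{GKO04}. Gindikin, Kr\"otz and \'Olafsson \cite{GKO} continued the horospherical transform of $X$ to a transform $\cR$ from holomorphic functions on $D$ to $CR$-functions on a manifold $\Xi_+$ of complex horospheres which miss $Y$. Their main theorem writes $\cR f$, twisted by a character, as a Cauchy type integral of the boundary value $b(f)$. It covers the spaces of Cayley type and the hyperboloids of even dimension. It applies to $K$-finite functions in the Hardy space $\cH^2(D)$ whose boundary values decay faster than any exponential. The authors expected such a formula for every NCC-space and left this open.

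Horospherical Cauchy transforms are also known for the holomorphic discrete series \cite{GKOd}, for compact symmetric spaces \cite{G05} and for some pseudo-hyperbolic spaces \cite{G20}. We know of no later work on the general NCC-case.

In this paper we prove the formula for all NCC-spaces. The domain $D$ is built from a polytope $\Omega\subset\fa$, whose vertices $v$ label the open $NA$-orbits in $Y$. The proof in \cite{GKO} is an iterated residue computation and needs $\Omega$ to be a cube. We use instead the normal cones of $\Omega$. They give a partition $\Lambda=\coprod_v\Lambda_v$ of the lattice of spherical weights, and each series
$$S_v(z)=\sum_{\mu\in\Lambda_v}e^{-\mu(z)}$$
sums to a rational function of the $e^{\mu(z)}$. Our kernel is
$$\cK(\xi,y)=\frac{e^{-2i\rho(v)}}{(-2\pi i m)^{r}}\,S_v\Big(\frac1m\log a(\xi^{-1}y)\Big).$$
Here $r=\dim\fa$, the vertex $v$ records the position of $y$ relative to $\xi$, and $m$ is an explicit positive integer. In Theorem \ref{th-main} we show that
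\begin{equation}\label{I1}
\cR f(\xi)=\int_Y b(f)(y)\,\cK(\xi,y)\,dy\qquad(\xi\in\Xi_+)
\end{equation}
for every holomorphic $f$ of moderate growth with $b(f)\in L^1(Y)$. No twist and no $K$-finiteness are needed. For the other $f\in\cH^2(D)$ we do not claim absolute convergence. We show that, with a damped kernel, the natural truncations of the two sides agree. So the formula holds as an improper integral whenever $\cR f(\xi)$ is defined.

The kernel of \cite{GKO} is simpler in two ways: it is rational, and up to a character it is one function on all orbits. We determine exactly when each of these properties can be achieved.

A kernel which is rational on each orbit exists if and only if $(\fg,\mathfrak h)$ is none of
\begin{equation}\label{I2}
\begin{gathered}
(\mathfrak{so}(r,r),\mathfrak{so}(r,\C)),\quad(\mathfrak{so}(2r,\C),\mathfrak{so}^*(2r))\qquad(r\ge7),\\
(\mathfrak e_{7(7)},\mathfrak{su}^*(8)),\quad(\mathfrak e_{7}^\C,\mathfrak e_{7(-25)}).
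\end{gathered}
\end{equation}
Outside this list we have $m=1$. On the list, our $m$ is the smallest possible (Theorem \ref{th-rat}).

A kernel which is a single meromorphic function times a character exists if and only if the restricted root system is of type $\mathsf C_r$ (Theorem \ref{th-single}). Thus no kernel of the exact shape used in \cite{GKO} exists for $\mathrm{Sl}(3,\R)/\mathrm{SO}(1,2)$, for example.

Some of our tools are classical. Writing the Dirac measure as a sum of boundary values, by cutting the dual space into cones, goes back to Martineau and Sato. Generating functions of cones are treated in \cite{Br,BHS}, and Lemma \ref{le-brion} is a case of Brion's formula. Growth estimates like that of Lemma \ref{le-H2} appear in \cite{KS,KO,Si}. Section \ref{s-five} uses hyperbolic polynomials \cite{Ga} and an argument from \cite[Sect.~8.7]{Ho}.

\section{Horospheres and normal cones}\label{s-one}
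\noindent
This section collects the geometry of $D$, $Y$ and $\Xi_+$ from \cite[Sect.~1]{GKO} and introduces the combinatorial data of the kernel.

\subsection{Notation}
Let $\fg$ be a simple non-compact real Lie algebra, and let $G$ be the corresponding analytic subgroup of the simply connected group $G_\C$. Fix an Iwasawa decomposition $G=NAK$ and put $M=Z_K(A)$. Let $\Sigma\subset\fa^*$ be the restricted root system, $\Pi=\{\alpha_1,\dots,\alpha_r\}$ its basis, $\cW$ its Weyl group, and $\rho$ the half sum of the positive roots with multiplicities. The Killing form $\la\cdot,\cdot\ra$ is extended bilinearly to $\fa_\C$ and $\fa_\C^*$. For $B\subset\fa$ we write $T(B)=\fa+iB$.

An NCC-space is determined by a simple root $\alpha_{j_0}$ with coefficient $1$ in the highest root. Its existence forces $\Sigma$ to be reduced. Define $Z_H\in\fa$ by $\alpha_j(Z_H)=\frac\pi2\delta_{jj_0}$, and set
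$$V=\cW Z_H,\qquad \Omega=\operatorname{int}\operatorname{conv}V .$$
Let $x_o$ be the base point of $X_\C=G_\C/K_\C$ and $y_o=\exp(iZ_H)x_o$. Then
$$D=G\exp(i\Omega)x_o,\qquad Y=Gy_o\simeq G/H .$$

Define $\omega_j\in\fa^*$ by $\la\omega_j,\alpha_k\ra=\delta_{jk}\la\alpha_k,\alpha_k\ra$, and let $\Lambda=\bigoplus\Z\omega_j$. This is the character lattice of $A_\C/(A_\C\cap K_\C)$. The functions
$$f_j(n\exp(z)x_o)=e^{-\omega_j(z)}\qquad(n\in N_\C,\ z\in\fa_\C)$$
extend to regular functions on $X_\C$. The set where none of them vanishes is $N_\C A_\C x_o$, and it contains $D$. On $\fa$ we use the $\cW$-invariant measure $dx=|d\omega_1\wedge\dots\wedge d\omega_r|$.

\subsection{Horospherical coordinates}
The open $NA$-orbits in $Y$ are the disjoint sets
$$Y_v=N\exp(\fa+iv)x_o\simeq N\times\fa\qquad(v\in V).$$
Their complement is the null set $\{\prod f_j=0\}$. The invariant measure on $Y$ can be normalized so that
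\begin{equation}\label{eq-meas}
\int_Yu\,dy=\sum_{v\in V}\int_\fa\int_Nu(n\exp(x+iv)x_o)\,e^{-2\rho(x)}\,dn\,dx .
\end{equation}

Let $\xi_o$ be the base point of $G_\C/M_\C N_\C$ and
$$\Xi_+=G\exp(i\Omega)\xi_o\simeq G/MN\times\Omega .$$
A function on $\Xi_+$ is $CR$ if it is holomorphic along the maps $T(\Omega)\ni z\mapsto g\exp(z)\xi_o$. For $\xi=g\exp(i\eta)\xi_o\in\Xi_+$ the holomorphic horospherical transform is
\begin{equation}\label{eq-R}
\cR f(\xi)=e^{-2i\rho(\eta)}\int_Nf(gn\exp(i\eta)x_o)\,dn .
\end{equation}
If $y=gn\exp(x+iv)x_o\in gY_v$, we put
$$v(\xi,y)=v,\qquad L(\xi,y)=x+i(v-\eta)\in T(v-\Omega).$$
Both are well defined and $G$-invariant. The function $L$ is $CR$ in $\xi$. It is a branch of $\log a(\xi^{-1}y)$, that is, $e^{-\omega_j(L)}=f_j(\xi^{-1}y)$.

\subsection{Normal cones and widths}
For $v\in V$ let $\Gamma_v=\R_{>0}(v-\Omega)$. This open convex cone agrees with $v-\Omega$ near $0$. Its dual is the normal cone
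$$\Gamma_v^*=\{\lambda\in\fa^*\mid\lambda(v)\ge\lambda(v')\text{ for all }v'\in V\}
=\bigcup_{wZ_H=v}\ \sum_{j=1}^r\R_{\ge0}\,w\omega_j .$$
The cones $\Gamma_v^*$ cover $\fa^*$ and have disjoint interiors.

Let $E_v\subset\Lambda$ be the set of primitive generators of the extreme rays of $\Gamma_v^*$. These are the outer normals of the facets of $\overline\Omega$ through $v$, and each has the form $w\omega_j$. For $\nu\in E_v$ define the width $\ell_\nu$ by
\begin{equation}\label{eq-width}
\nu(v-\Omega)=\,]0,\pi\ell_\nu[\,.
\end{equation}
Put $\ell=\max\ell_\nu$, which does not depend on $v$. We number the simple roots as in \cite{Bo}.

\begin{lemma}\label{le-width}
One has $\ell=1$ in types $\mathsf A_r,\mathsf B_r,\mathsf C_r$, and in type $\mathsf D_r$ with $j_0=1$. In type $\mathsf D_r$ with $j_0\in\{r-1,r\}$ one has $\ell=\lfloor (r-1)/2\rfloor$. Finally, $\ell=2$ in type $\mathsf E_6$ and $\ell=3$ in type $\mathsf E_7$.
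\end{lemma}

\begin{proof}
The case $r=1$ is clear, so let $r\ge2$. The face of $\overline\Omega$ on which $\omega_j$ is maximal is the convex hull of the orbit of $Z_H$ under the group generated by the simple reflections $s_k$, $k\ne j$. Its dimension is the size of the connected component of $\alpha_{j_0}$ in $\Pi\setminus\{\alpha_j\}$. So it is a facet exactly when $\alpha_j$ is an end node other than $\alpha_{j_0}$.

Let $w_0$ be the longest element of $\cW$. Then $\ell_{\omega_j}$ is the coefficient of $\alpha_j^\vee$ in $\frac2\pi(Z_H-w_0Z_H)$. By the tables in \cite{Bo}, the relevant coefficients are $1$ in the first group of cases. For $\mathsf D_r$ with $j_0=r$ they are $1$ and $\lfloor(r-1)/2\rfloor$. For $\mathsf E_6$ they are $2$ and $2$, and for $\mathsf E_7$ they are $2$ and $3$.
\end{proof}

By the classification of NCC-pairs \cite[Th.~3.2.8]{HO}, we have $\ell>2$ precisely for the pairs (\ref{I2}).

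\section{Boundary values and Hardy spaces}\label{s-two}
\noindent
We now define the class of functions for which (\ref{I1}) will be proved, and compare it with the Hardy space of \cite{GKO04}.

\subsection{Functions of moderate growth}
Let $\delta(\eta)$ be the distance from $\eta\in\Omega$ to $\partial\Omega$. We say that a holomorphic function $f$ on $D$ has \emph{moderate growth} if, for some $C>0$ and some integer $d\geq0$,
\begin{equation}\label{eq-mod}
|f(g\exp(i\eta)x_o)|\le C\,\|\Ad g\|^d\,\delta(\eta)^{-d}\qquad(g\in G,\ \eta\in\Omega).
\end{equation}
For $\phi\in C_c^\infty(G)$ put $(\phi*f)(z)=\int_G\phi(g)f(g^{-1}z)\,dg$. All derivatives of $\phi*f$ along the $G$-action satisfy (\ref{eq-mod}) with the same $d$.

\begin{lemma}\label{le-taylor}
Suppose that $f$ and its derivatives of order $\le d+1$ along the $G$-action satisfy (\ref{eq-mod}). Then $F(g,z)=f(g\exp(z)x_o)$ extends continuously to $G\times T(\overline\Omega)$. Locally uniformly in $g$ one has $|F(g,z)|\le C'Ce^{c|z|}$, with $C'$ and $c$ independent of $f$.
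\end{lemma}

\begin{proof}
Differentiating $F$ in a direction $\eta\in\fa$ amounts to applying $-\Ad(g)\eta\in\fg$ to $f$. For $\eta\in\Omega$, Taylor's formula gives
$$F(g,x+i\eta)=\sum_{k=0}^d\frac{(i\partial_\eta)^kF(g,x)}{k!}
+\int_0^1\frac{(1-t)^d}{d!}(i\partial_\eta)^{d+1}F(g,x+it\eta)\,dt .$$
For $\eta\in\overline\Omega$ we have $\delta(t\eta)\ge(1-t)\delta(0)$. So the integrand is bounded by $C'Ce^{c|x|}$, and the right side is the required extension.
\end{proof}

We say that $f$ of moderate growth has the \emph{boundary value} $b(f)\in L^1_{\rm loc}(Y)$ if
\begin{equation}\label{eq-bv}
\lim_{t\nearrow1}(\phi*f)(g\exp(itZ_H)x_o)=(\phi*b(f))(gy_o)
\end{equation}
for all $\phi\in C_c^\infty(G)$ and $g\in G$. Since $N_K(\fa)$ is transitive on $V$, the extension $F$ attached to $\phi*f$ then satisfies
\begin{equation}\label{eq-edge}
F(g,x+iv)=(\phi*b(f))(g\exp(x+iv)x_o)\qquad(x\in\fa,\ v\in V).
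\end{equation}
Let $\cH^1(D)$ be the space of functions of moderate growth with a boundary value in $L^1(Y)$. It is stable under $G$ and under $f\mapsto\phi*f$.

\subsection{The Hardy space $\cH^2(D)$}
Put $\COSH(\lambda)=\sum_{v\in V}e^{2i\lambda(v)}$ for $\lambda\in i\fa^*$. By \cite[Lemma 3.2]{GKO}, the Hilbert space $\cH^2(D)$ consists of the functions
$$f(z)=\int_{i\fa_+^*}\int_K\hat f(k,\lambda)\,a(kz)^{\rho+\lambda}\,dk\,\frac{d\lambda}{|\mathbf c(\lambda)|^2}$$
with finite norm
$$\|f\|^2=\int_{i\fa_+^*}\int_K|\hat f(k,\lambda)|^2\,\COSH(\lambda)\,dk\,\frac{d\lambda}{|\mathbf c(\lambda)|^2}.$$
The group $G$ acts unitarily on it. By \cite[Sect.~3]{GKO04}, the radial limit $\lim_{t\nearrow1}f(g\exp(itZ_H)x_o)$ on analytic vectors extends to an equivariant isometry $b:\cH^2(D)\to L^2(Y)$.

\begin{lemma}\label{le-H2}
Every $f\in\cH^2(D)$ has moderate growth and satisfies (\ref{eq-bv}). If $f$ is a smooth vector, then $b(f)$ is its pointwise radial limit.
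\end{lemma}

\begin{proof}
The functions $f_j(k\exp(i\eta)x_o)$ are real analytic on $K\times\fa$ and have no zeros on $K\times\Omega$. By the \L ojasiewicz inequality \cite[Th.~6.4]{BM}, their moduli are bounded below on $K\times\Omega$ by a multiple of a power of $\delta(\eta)$.

The complex convexity theorem \cite{GK} states that $\im\log a(k\exp(i\eta)x_o)$ lies in $\operatorname{conv}\cW\eta$. This point therefore has distance at least $\delta(\eta)$ from $\partial\Omega$. Together these facts give, for some $d'$,
$$|a(k\exp(i\eta)x_o)^{\rho+\lambda}|^2\le C\,\delta(\eta)^{-d'}e^{-2\delta(\eta)|\lambda|}\,\COSH(\lambda).$$
The density $|\mathbf c|^{-2}$ has polynomial growth. So the Cauchy--Schwarz inequality and unitarity yield
$$|f(g\exp(i\eta)x_o)|\le C\|f\|\,\delta(\eta)^{-d}.$$

By Lemma \ref{le-taylor}, the radial limit at $g$ is a continuous functional on the Fr\'echet space of smooth vectors. By the Sobolev lemma, so is $f\mapsto b(f)(gy_o)$. The two agree on the dense subspace of analytic vectors, hence on all smooth vectors. Applying this to $\phi*f$ gives (\ref{eq-bv}).
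\end{proof}

In particular $\cH^1(D)$ contains the space $\cH^2(D)_{00}$ on which the Cauchy formula of \cite{GKO} is stated.

\subsection{The heat kernel}
Let $h_t$ be the heat kernel of $X$ centred at $x_o$. Its Fourier transform is $e^{-t(|\lambda|^2+|\rho|^2)}$, so it is a smooth vector of $\cH^2(D)$. On $X$ it decays faster than any exponential, and its Abel transform is a Gaussian (see \cite{AO}):
\begin{equation}\label{eq-abel}
\cR h_t(\exp(x)\xi_o)=c_t\,e^{-\rho(x)-|x|^2/4t}\qquad(x\in\fa).
\end{equation}

\begin{lemma}\label{le-heat}
One has $h_t\in\cH^1(D)$, and $\cH^1(D)\cap\cH^2(D)$ is dense in $\cH^2(D)$.
\end{lemma}

\begin{proof}
Let $\pi_\lambda$ be the unitary spherical principal series, with spherical vector $\mathbf 1$. The spherical function continues holomorphically by
$$\varphi_\lambda(\exp(x+iy))=\big(\pi_\lambda(\exp x)\pi_\lambda(\exp\tfrac{iy}2)\mathbf1,\ \pi_\lambda(\exp\tfrac{-iy}2)\mathbf1\big)$$
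as long as $|\alpha(y)|<\pi$ for all $\alpha\in\Sigma$ \cite[Th.~2.1.2]{GKO04}. For $y\in\frac32\overline\Omega$ this is bounded by $Ce^{c|\lambda|}$. Hence $h(z)=h_t(\exp(z)x_o)$ continues to a bounded holomorphic function on $T(\frac32\overline\Omega)$.

Apply the three lines theorem to $s\mapsto e^{-s^2}h(x+sZ_H)$ on $0\le\im s\le\frac32$. On the real line this function is at most $C_pe^{-p|x|}$, for every $p>0$. Therefore
$$|b(h_t)(k\exp(x)y_o)|=|h(x+iZ_H)|\le C_p'e^{-p|x|/3}.$$
Now $Y=KAy_o$, with a Jacobian of at most exponential growth. So $b(h_t)\in L^1(Y)$.

If $f\in\cH^2(D)$ is orthogonal to all translates of $h_t$, then the function on $X$ with Fourier transform $e^{-t|\lambda|^2}\COSH(\lambda)\hat f(k,\lambda)$ vanishes. Hence $f=0$.
\end{proof}

\section{A Cauchy formula on the tube $T(\Omega)$}\label{s-three}
\noindent
The aim of this section is to recover a holomorphic function on $T(\Omega)$ from its values on the edges $\fa+iv$.

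\subsection{Generating functions}
Let $\sigma\in\fa^*$ be regular and dominant, and put
$$\Lambda_v=\{\mu\in\Lambda\mid\mu+\eps\sigma\in\Gamma_v^*\text{ for all small }\eps>0\},\qquad
S_v(z)=\sum_{\mu\in\Lambda_v}e^{-\mu(z)}.$$
The series converges for $\re z\in\Gamma_v$. Set $e_j(w)=0$ if $w\alpha_j>0$ and $e_j(w)=1$ otherwise. The point $\sum_jc_jw\omega_j+\eps\sigma$, with $c_j\in\Z$, lies in the Weyl chamber of $w$ exactly when $c_j\ge e_j(w)$ for all $j$. So $\Lambda_v$ does not depend on $\sigma$, and
\begin{equation}\label{eq-S}
S_v=\sum_{wZ_H=v}T_w,\qquad T_w(z)=\prod_{j=1}^r\frac{e^{-e_j(w)\,w\omega_j(z)}}{1-e^{-w\omega_j(z)}}.
\end{equation}
This continues $S_v$ meromorphically to $\fa_\C$. Fix an integer $m\ge\ell/2$, for instance $m=\lceil\ell/2\rceil$, and define
$$\kappa_v(z)=(-2\pi im)^{-r}\,S_v(z/m).$$
Many of the poles in (\ref{eq-S}) cancel.

\begin{lemma}\label{le-poles}
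The poles of $\kappa_v$ lie on the hyperplanes $\nu(z)\in2\pi im\Z$ with $\nu\in E_v$. The function $\kappa_v$ is holomorphic on $T(v-\Omega)$, and it is bounded on $T(Q)$ for each compact $Q\subset v-\Omega$.
\end{lemma}

\begin{proof}
Triangulate $\Gamma_v^*$ by simplicial cones spanned by subsets $\{\nu_1,\dots,\nu_r\}$ of $E_v$. Choose $\sigma$ off the hyperplanes spanned by their walls. Sort the $\mu\in\Lambda_v$ by the cone which contains $\mu+\eps\sigma$. This splits $\Lambda_v$ into the sets of lattice points of half-open simplicial cones. Summing geometric series, we find that $S_v$ is a finite sum of terms
$$\prod_{j=1}^r\frac{e^{-c_j\nu_j(z)}}{1-e^{-\nu_j(z)}}\qquad(0\le c_j\le1).$$
For $0\le c\le1$, the function $e^{-cu}/(1-e^{-u})$ is bounded when $\im u$ stays in a compact subset of $]0,2\pi[$. It remains to use (\ref{eq-width}) and $\ell\le2m$.
\end{proof}

\begin{lemma}\label{le-brion}
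For generic $\zeta\in\fa_\C^*$,
$$\sum_{w\in\cW}\prod_{j=1}^r\frac1{1-e^{\zeta(w\alpha_j^\vee)}}=1 .$$
\end{lemma}

\begin{proof}
The left side is a rational function on the torus whose character lattice is the coroot lattice. It has at most simple poles, along the hypersurfaces $e^{\zeta(\alpha^\vee)}=1$.

The terms singular along such a hypersurface come in pairs $w,s_\alpha w$ with $w\alpha_j=\alpha$. Their singular factors add up to $1$, and their other factors coincide on the hypersurface. So the residues cancel, and the sum is a Laurent polynomial.

Along every regular real ray, one term tends to $1$ and all others tend to $0$. Thus the Newton polytope has no non-zero vertex, and the polynomial equals $1$.
\end{proof}

\subsection{The reproducing formula}
We first compute Fourier transforms.

\begin{lemma}\label{le-FT}
Let $\sigma$ be regular dominant with $|\la\sigma,\alpha\ra|<\la\alpha,\alpha\ra$ for all $\alpha\in\Sigma$. Let the points $\theta_v\in\Gamma_v$ be sufficiently small. Then
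$$\sum_{v\in V}\int_\fa e^{-\zeta(x+i\theta_v)}S_v(x+i\theta_v)\,dx=(-2\pi i)^r\qquad(\zeta\in\sigma+i\fa^*),$$
and the integrals converge absolutely.
\end{lemma}

\begin{proof}
For $0<\theta<2\pi$ and $0<\re s<1$, a shift to $\theta=\pi$ and Euler's beta integral give
$$\int_{\R+i\theta}\frac{e^{-su}}{1-e^{-u}}\,du=\frac{\pi e^{-i\pi s}}{\sin\pi s}=\frac{-2\pi i}{1-e^{2\pi is}} .$$

Let $wZ_H=v$ and use the coordinates $u_j=w\omega_j(z)$. Since $w\omega_j\in\Gamma_v^*$, we have $0<w\omega_j(\theta_v)<2\pi$. Moreover $\zeta(z)=\sum s_ju_j$ with $s_j=\frac12\zeta(w\alpha_j^\vee)$, and $0<\re s_j+e_j(w)<1$ by the choice of $\sigma$. So the term $T_w$ contributes
$$(-2\pi i)^r\prod_{j=1}^r\frac1{1-e^{\pi i\zeta(w\alpha_j^\vee)}}.$$
Sum over $w\in\cW$ and apply Lemma \ref{le-brion}.
\end{proof}

\begin{theorem}\label{th-tube}
Let $F$ be continuous on $T(\overline\Omega)$ and holomorphic on $T(\Omega)$, with $|F(z)|\le Ce^{-c|\re z|^2}$ for some $c>0$. Then for all $\eta\in\Omega$
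$$F(i\eta)=\sum_{v\in V}\int_\fa F(x+iv)\,\kappa_v(x+iv-i\eta)\,dx .$$
\end{theorem}

\begin{proof}
Put $\Phi(z)=F(z+i\eta)$. For $0<s<1$ the point $s(v-\eta)$ lies in both $v-\Omega$ and $\Omega-\eta$. By Lemma \ref{le-poles} and Cauchy's theorem, the $v$-th term is the integral of $\Phi\kappa_v$ over $\fa+is(v-\eta)$.

Take $\sigma$ as in Lemma \ref{le-FT}. The function $e^{\sigma/m}\Phi$ is holomorphic and rapidly decreasing in a tube around $\fa$. By Fourier inversion there is an exponentially decreasing function $\Psi$ with
$$\Phi(z)=\int_{\fa^*}\Psi(\lambda)\,e^{-(\sigma+i\lambda)(z)/m}\,d\lambda$$
for small $\im z$. Choose $s$ small, insert this formula, and substitute $z=mz'$. By Fubini's theorem and Lemma \ref{le-FT}, the sum over $v$ equals $\int\Psi\,d\lambda=\Phi(0)$.
\end{proof}

\section{The holomorphic Radon transform as Cauchy integral}\label{s-four}
\noindent
We apply Theorem \ref{th-tube} on each of the tubes $gn\exp(T(\Omega))x_o\subset D$ and then integrate over $n\in N$.

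\subsection{The kernel}
With $v=v(\xi,y)$ and $L=L(\xi,y)$, define the \emph{Cauchy kernel} and its damped versions by
$$\cK(\xi,y)=e^{-2i\rho(v)}\kappa_v(L),\qquad \cK_\tau(\xi,y)=e^{-\tau\la L,L\ra}\cK(\xi,y)\quad(\tau\ge0).$$
Where $L$ is not defined we set them equal to zero.

If $m=1$, then for each value of $v$ the kernel $\cK$ is a rational function of the $f_j(\xi^{-1}y)$. Its poles lie on the hypersurfaces $a(\xi^{-1}y)^\nu=1$, $\nu\in E_v$, all of which contain the complex horosphere $\xi$.

\begin{lemma}\label{le-kernel}
The kernel $\cK_\tau$ is $G$-invariant and $CR$ in $\xi$. It is bounded on $G\exp(iQ)\xi_o\times Y$ for every compact $Q\subset\Omega$. For $\tau>0$ it is smooth on $\Xi_+\times Y$.
\end{lemma}

\begin{proof}
The first two assertions follow from the properties of $L$ and from Lemma \ref{le-poles}. Near a point where some $f_j(\xi^{-1}y)$ vanishes, $|\re L|$ tends to infinity. Since $e^{-\omega_j(L)}=f_j$, each derivative of $L$ is $O(e^{c|\re L|})$ there. The derivatives of $\kappa_v$ are bounded, by Cauchy's estimates. So for $\tau>0$ all derivatives of $\cK_\tau$ tend to zero at such a point.
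\end{proof}

\subsection{The main theorem}
For compact $B\subset N$ put $Y_B=\bigcup_{v}B\exp(\fa+iv)x_o$.

\begin{theorem}\label{th-main}
Let $Y$ be any NCC-space, and let $\xi=g\exp(i\eta)\xi_o\in\Xi_+$.
\begin{enumerate}
\item If $f\in\cH^1(D)$, then the integral (\ref{eq-R}) converges absolutely, and for all $\tau\ge0$
\begin{equation}\label{eq-main}
\cR f(\xi)=\int_Yb(f)(y)\,\cK_\tau(\xi,y)\,dy .
\end{equation}
\item If $f\in\cH^2(D)$, $\tau>0$, and $B\subset N$ is compact, then
\begin{equation}\label{eq-trunc}
e^{-2i\rho(\eta)}\int_Bf(gn\exp(i\eta)x_o)\,dn=\int_{gY_B}b(f)(y)\,\cK_\tau(\xi,y)\,dy .
\end{equation}
In particular, whenever (\ref{eq-R}) converges, the right side tends to $\cR f(\xi)$ as $B$ exhausts $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f$ lie in $\cH^1(D)$ or $\cH^2(D)$, let $\tau>0$, and let $\phi\in C_c^\infty(G)$. Fix $n\in N$. By Lemmas \ref{le-taylor} and \ref{le-H2}, the function
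$$F(z)=e^{-2\rho(z)-\tau\la z-i\eta,z-i\eta\ra}\,(\phi*f)(gn\exp(z)x_o)$$
satisfies the hypotheses of Theorem \ref{th-tube}. Write $y_v(n,x)=gn\exp(x+iv)x_o$. In view of (\ref{eq-edge}) we obtain
\begin{multline}\label{eq-slice}
e^{-2i\rho(\eta)}(\phi*f)(gn\exp(i\eta)x_o)\\
=\sum_{v\in V}\int_\fa(\phi*b(f))(y_v(n,x))\,\cK_\tau(\xi,y_v(n,x))\,e^{-2\rho(x)}\,dx .
\end{multline}

Integrate over $n\in B$. By (\ref{eq-meas}) this gives (\ref{eq-trunc}) for $\phi*f$. Now let $\phi$ run through an approximate identity. Then $\phi*f\to f$ locally uniformly on $D$, and $\phi*b(f)\to b(f)$ in $L^1(Y)$ or $L^2(Y)$ respectively. By (\ref{eq-meas}), the restriction of $\cK_\tau(\xi,\cdot)$ to $gY_B$ lies in $L^1\cap L^\infty$. So (\ref{eq-trunc}) holds for $f$ in both cases. This proves (2).

Let $f\in\cH^1(D)$. Take absolute values in (\ref{eq-slice}) with $\tau=1$ and integrate over $N$. Passing to the limit in $\phi$ by Fatou's lemma, we get
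\begin{equation}\label{eq-L1}
\int_N|f(gn\exp(i\eta)x_o)|\,dn\le C_\eta\,\|b(f)\|_{L^1(Y)},
\end{equation}
with $C_\eta$ independent of $g$ and $f$. We may therefore let $B$ exhaust $N$ in (\ref{eq-trunc}), which gives (\ref{eq-main}) for $\tau>0$. The case $\tau=0$ follows by dominated convergence.
\end{proof}

\begin{remark}\label{re-twist}
The twisted transform of \cite{GKO} is $\cR_\chi f(\xi)=e^{-i\chi(\eta)}\cR f(\xi)$. By Theorem \ref{th-main}, it is a Cauchy integral with kernel $e^{-i\chi(\eta)}\cK$, for every $\chi$ and every NCC-space.
\end{remark}

\begin{example}\label{ex-C}
Let $\Sigma$ be of type $\mathsf C_r$, where $\mathsf C_1=\mathsf A_1$ and $\mathsf C_2=\mathsf B_2$. The long positive roots $\gamma_1,\dots,\gamma_r$ form a basis of $\Lambda$, we have $\gamma_j(v)=\pm\frac\pi2$, and the $\Gamma_v^*$ are orthants. Thus
$$S_v=\prod_{j=1}^r\frac{\operatorname{sgn}\gamma_j(v)}{1-e^{-\gamma_j}} .$$
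With $m=1$ and $\chi=\gamma_1+\dots+\gamma_r-2\rho$ we find
$$\cK=\frac{e^{i\chi(v)}}{(2\pi)^r}\prod_{j=1}^r\frac1{1-e^{-\gamma_j(L)}} .$$
Up to a constant, $e^{-i\chi(\eta)}\cK$ is the kernel of \cite[Th.~5.3]{GKO}.
\end{example}

\begin{example}
Let $Y=\mathrm{Sl}(r+1,\R)/\mathrm{SO}(1,r)$. Here $\Omega$ is a simplex with vertices $v_0,\dots,v_r$. Write $L=\operatorname{diag}(L_0,\dots,L_r)$ and $t_k=e^{2L_k}$. The $t_k$ are quotients of consecutive principal minors of the symmetric matrix $\xi^{-1}y$. For $v(\xi,y)=v_j$ and $m=1$,
$$\cK=\frac{(-1)^j}{(2\pi)^r}\prod_{k<j}\frac{t_k}{1-t_k}\prod_{k>j}\frac1{1-t_k}.$$
\end{example}

\section{Singularities of Cauchy kernels}\label{s-five}
\noindent
In this last section we show that neither the $m$-th roots nor the dependence of the kernel on $v$ can be avoided.

\subsection{Admissible kernels}
Consider any $G$-invariant kernel which is $CR$ in $\xi$ on the set where $L$ is defined. By invariance under $NA$ it has the form
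$$e^{-2i\rho(v)}k_v(L),\qquad k_v\text{ holomorphic on }T(v-\Omega).$$
We call the family $(k_v)$ \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item Each $k_v$ grows at most exponentially on tubes over compact subsets of $v-\Omega$.
\item The kernel satisfies (\ref{I1}), with an absolutely convergent integral, for $f=h_t$, $t>0$, and $\xi\in G\xi_o$.
\end{itemize}
The family $(\kappa_v)$ is admissible by Theorem \ref{th-main} and Lemma \ref{le-heat}. Only heat kernels and real horospheres are tested, so admissibility asks much less than that theorem gives.

\begin{lemma}\label{le-gauss}
Let $(k_v)$ be admissible, and let $\psi(z)=e^{-\la z,z\ra/4t+\zeta(z)}$ with $t>0$ and $\zeta\in\fa_\C^*$. Then
\begin{equation}\label{eq-gauss}
\sum_{v\in V}\int_\fa\psi(x+iv)\,k_v(x+iv)\,dx=1 .
\end{equation}
\end{lemma}

\begin{proof}
Both sides are entire in $\zeta$, so we may take $\zeta$ real. By (\ref{eq-abel}) there is a multiple $f$ of an $A$-translate of $h_t$ with $\cR f(\exp(x)\xi_o)=\psi(x)$. Define $u_v\in L^1(\fa)$ by
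$$u_v(x)=e^{-2\rho(x+iv)}\int_Nb(f)(n\exp(x+iv)x_o)\,dn .$$
Admissibility, invariance and (\ref{eq-meas}) give
$$\sum_v\int_\fa u_v(x)k_v(x+iv)\,dx=\cR f(\xi_o)=1.$$
It remains to show that $u_v(x)=\psi(x+iv)$ almost everywhere.

Let $\gamma(z)=e^{-\la z,z\ra+i\lambda(z)}$ with $\lambda\in\fa^*$. By Lemma \ref{le-taylor}, the function $\gamma(z)e^{-2\rho(z)}(\phi*f)(n\exp(z)x_o)$ has the same integral over $\fa+iv$ as over $\fa$. Integrate this identity over $N$, and let $\phi$ run through an approximate identity. Both steps are justified by (\ref{eq-L1}) with $g=\exp x$, applied to $\phi*f$ and to $\phi*f-f$. We obtain
$$\int_\fa\gamma(x+iv)u_v(x)\,dx=\int_\fa\gamma(x)\psi(x)\,dx=\int_\fa\gamma(x+iv)\psi(x+iv)\,dx .$$
Since $\lambda$ is arbitrary, the claim follows from the injectivity of the Fourier transform.
\end{proof}

\subsection{Blowing up at the horosphere}
Let $(k_v)$ be admissible, and assume that each $k_v$ agrees near $0$ with a meromorphic germ $p_v/q_v$, written in lowest terms. Let $q_v^0$ be the lowest homogeneous part of $q_v$.

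Near $0$ the function $q_v$ has no zeros in $T(\Gamma_v)$. By Hurwitz's theorem $q_v^0$ has none in $T(\Gamma_v)$, so it is hyperbolic with respect to the directions in $\Gamma_v$. Let $\Gamma_v'$ be the component of $\{q^0_v\ne0\}\subset\fa$ which contains $\Gamma_v$. By G\aa rding's theorem \cite{Ga}, $\Gamma_v'$ is a convex cone, and $t\mapsto q_v^0(x+ty)$ has only real roots for $x\in\fa$ and $y\in\Gamma_v'$. Hence
\begin{equation}\label{eq-hyp}
|q_v^0(x+iy)|\ge|q_v^0(y)|\qquad(x\in\fa,\ y\in\Gamma_v').
\end{equation}

For $q_v^0(z)\neq0$, expand the germ in a Laurent series
$$k_v(sz)=\sum_{d\ge d_0}s^dR_{v,d}(z).$$
Here $R_{v,d}$ is a homogeneous rational function of degree $d$ whose denominator is a power of $q_v^0$. Put $R_v=R_{v,-r}$.

By (\ref{eq-hyp}), $R_v$ grows polynomially in $|z|$ and $|\im z|^{-1}$ over each closed subcone of $\Gamma'_v$. A holomorphic function with this property is the Laplace transform of a tempered distribution supported in the dual cone \cite[\S26]{Vl}. So we can write
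$$R_v(z)=\int_{\fa^*}e^{i\lambda(z)}U_v(\lambda)\,d\lambda,\qquad
\operatorname{supp}U_v\subset(\Gamma_v')^*\subset\Gamma_v^* .$$
We normalize $d\lambda$ so that $\int e^{i\lambda(x)}d\lambda$ is the Dirac measure at $0$.

\begin{lemma}\label{le-blow}
One has $\sum_vU_v=1$. Consequently $U_v=1$ on the interior of $\Gamma_v^*$, and $\Gamma_v'=\Gamma_v$.
\end{lemma}

\begin{proof}
Let $\psi(z)=e^{-\la z,z\ra+\zeta(z)}$, and apply (\ref{eq-gauss}) to $\psi(z/s)$ for small $s>0$. Put $c=1/(2|Z_H|)$ and fix a small $r_0>0$. We deform $\fa+iv$ inside $T(v-\Omega)$ to the contour
$$z=x+i\big(s+c\min(|x|,r_0)\big)v\qquad(x\in\fa).$$
On it $|\im z|\le s|v|+|x|/2$, so $|\psi(z/s)|\le Ce^{-|x|^2/4s^2}$. Hence the part $|x|\ge r_0$ contributes $O(s^\infty)$.

On the part $|x|\le r_0$, the points $z/|z|$ stay in a compact subset of $T(\Gamma_v)$. So there, if $r_0$ and $s$ are small,
$$k_v(z)=\sum_{d\le-r}R_{v,d}(z)+O(|z|^{1-r}).$$
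Substitute $z=sz'$, and let $\Delta_v=\{x+i(1+c|x|)v\mid x\in\fa\}$. We get
$$1=\sum_{d\le-r}s^{d+r}\sum_{v\in V}\int_{\Delta_v}\psi\,R_{v,d}\,dz+O(s).$$
Compare the constant terms, and deform $\Delta_v$ back to $\fa+iv$ using (\ref{eq-hyp}). This gives
$$1=\sum_v\int_\fa\psi(x+iv)R_v(x+iv)\,dx=\int_{\fa^*}\check\psi\,\sum_vU_v\,d\lambda,$$
where $\check\psi(\lambda)=\int_\fa\psi(x)e^{i\lambda(x)}dx$.

We also have $\int\check\psi\,d\lambda=\psi(0)=1$. For $\zeta\in i\fa^*$, the functions $\check\psi$ are the translates of one Gaussian. So $\sum U_v-1$ has zero convolution with a Gaussian, and therefore vanishes.

The cones $\Gamma_v^*$ have disjoint interiors, so $U_v=1$ inside $\Gamma_v^*$. Hence $(\Gamma_v')^*=\Gamma_v^*$, which gives $\Gamma_v'=\Gamma_v$.
\end{proof}

\begin{proposition}\label{pr-pole}
For every $\nu\in E_v$, the germ $k_v$ has a pole along the hyperplane $\nu=0$.
\end{proposition}

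\begin{proof}
Write $q=q_v$. Let $\theta$ lie in the relative interior $\Theta$ of the facet $\overline{\Gamma_v}\cap\ker\nu$. By Lemma \ref{le-blow} we have $q^0(\theta)=0$. If $r=1$, then $\theta=0$ and we are done. Let $r\geq 2$, and suppose that $q$ does not vanish identically on $\{\nu=0\}$. Then the same holds on $\{\nu=c\}$ for all small real $c$.

On the set $\{\nu(z)=c,\ \im z\in\Theta\}$ near $0$, the function $q$ is the limit of the zero-free functions $q(\cdot+i\eps v)$. By Hurwitz's theorem it has no zeros there. Thus
\begin{equation}\label{eq-micro}
q(x+t\theta)\ne0\quad\text{for small }x\in\fa\text{ and small }t\text{ with }\im t>0 .
\end{equation}

We now argue as in \cite[Lemma 8.7.2]{Ho}. Let $e$ be the order of $t\mapsto q(t\theta)$ at $0$, and fix $x\in\fa$. By the Weierstrass preparation theorem, $q(sx+t\theta)$ is a unit times $\prod_{j=1}^e(t-t_j(s))$, with Puiseux series $t_j$ vanishing at $0$.

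Suppose that some $t_j$ begins with $as^\beta$, where $a\neq0$ and $0<\beta<1$. For $\arg s\in\pi\Z$ this term takes all the arguments in $\arg a+\pi\beta\Z$. One of them points into the open upper half plane, which contradicts (\ref{eq-micro}).

So $t_j(s)=O(s)$ for all $j$, and $q(sx)=O(s^e)$ for every $x\in\fa$. Thus $q^0$ has degree $e$ and $q^0(\theta)\ne0$, a contradiction.
\end{proof}

\subsection{Rational kernels}
The forced poles are repeated by periodicity, and this limits the possible values of $m$.

\begin{theorem}\label{th-rat}
Let $m$ be a positive integer. There is an admissible family of rational functions of $e^{\omega_1/m},\dots,e^{\omega_r/m}$ if and only if $2m\ge\ell$. In particular, there is an admissible kernel which is rational in the $f_j(\xi^{-1}y)$ for each value of $v$ if and only if $(\fg,\mathfrak h)$ is not one of the pairs (\ref{I2}).
\end{theorem}

\begin{proof}
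If $2m\ge\ell$, take $(\kappa_v)$. Conversely, let $(k_v)$ be such a family, and choose $\nu\in E_v$ with $\ell_\nu=\ell$. By Proposition \ref{pr-pole}, $k_v$ has a pole along $\nu=0$.

The function $k_v$ is periodic under $2\pi im$ times the lattice dual to $\Lambda$, and $\nu$ is primitive. So $k_v$ also has a pole along $\nu=2\pi im$. This hyperplane must miss $T(v-\Omega)$, and (\ref{eq-width}) gives $2m\ge\ell$. The last assertion is the case $m=1$, by Lemma \ref{le-width}.
\end{proof}

\subsection{Kernels given by one function}
The kernels in \cite{GKO} have the form $e^{i\chi(v-\eta)}k(L)$ with one rational function $k$. If such a kernel represents $\cR_\chi$, then by Remark \ref{re-twist} the family $k_v=e^{i(\chi+2\rho)(v)}k$ represents $\cR$. The next theorem allows arbitrary constants in place of the character.

\begin{theorem}\label{th-single}
The following are equivalent.
\begin{enumerate}
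\item There are an admissible family $(k_v)$, constants $c_v$, and a meromorphic germ $k$ at $0\in\fa_\C$ such that $k_v=c_vk$ near $0$ for all $v$.
\item $\Sigma$ is of type $\mathsf C_r$ for some $r\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Example \ref{ex-C} shows that (2) implies (1). Assume (1). Then $R_v=c_vR$ for one rational function $R$. For $z\in T(\Gamma_v)$ put
$$J_v(z)=\int_{\Gamma_v^*}e^{i\lambda(z)}\,d\lambda=\mathrm{const}\cdot\sum_{wZ_H=v}\prod_{j=1}^r\frac1{w\omega_j(z)} .$$
The boundary values of the $J_v$ on $\fa$ add up to the Dirac measure. Evaluating at generic real points, we see that $\sum_vJ_v=0$ as rational functions.

By Lemma \ref{le-blow}, the tempered distribution $U_v-\mathbf1_{\Gamma_v^*}$ is supported in $\partial\Gamma_v^*$, hence in the union of the root hyperplanes. It has finite order. So for large $d$ it is annihilated by the $\cW$-invariant polynomial
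$$P(\lambda)=\prod_{\alpha>0}\la\lambda,\alpha\ra^{2d}.$$
Taking Laplace transforms, we obtain the identity of rational functions
$$P(-i\partial)J_v=c_v\,P(-i\partial)R .$$
The left side is not zero, because it is the Laplace transform of $P\mathbf 1_{\Gamma_v^*}$.

The functions $P(-i\partial)J_v$ therefore span a line. The group $\cW$ permutes them as it permutes $V$, so it acts on this line by a character $\epsilon$ which is trivial on the stabilizer of $Z_H$. Since the functions sum to zero, $\epsilon$ is not trivial. Hence $\epsilon(s_{j_0})=-1$, while $\epsilon(s_j)=1$ for $j\ne j_0$.

Two simple reflections joined by a simple edge of the Dynkin diagram are conjugate. So no simple edge ends at $\alpha_{j_0}$. For a root with coefficient $1$ in the highest root, this happens only in the types $\mathsf A_1$, $\mathsf B_2$ and $\mathsf C_r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} J.-Ph. Anker and P. Ostellari, \emph{The heat kernel on noncompact symmetric spaces}, Amer. Math. Soc. Transl. Ser. 2 \textbf{210} (2003), 27--46.

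\bibitem{BHS} M. Beck, C. Haase and F. Sottile, \emph{Theorems of Brion, Lawrence, and Varchenko on rational generating functions for cones}, arXiv:math/0506466.

\bibitem{BM} E. Bierstone and P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Ch. IV--VI, Hermann, 1968.

\bibitem{Br} M. Brion, \emph{Points entiers dans les poly\`edres convexes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 653--663.

\bibitem{Ga} L. G\aa rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. \textbf{8} (1959), 957--965.

\bibitem{G05} S. Gindikin, \emph{Horospherical Cauchy--Radon transform on compact symmetric spaces}, arXiv:math/0501022.

\bibitem{G20} S. Gindikin, \emph{Horospherical Cauchy transform on some pseudo-hyperbolic spaces}, SIGMA \textbf{16} (2020), 024.

\bibitem{GK} S. Gindikin and B. Kr\"otz, \emph{Invariant Stein domains in Stein symmetric spaces and a nonlinear complex convexity theorem}, Int. Math. Res. Not. (2002), 959--971.

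\bibitem{GKO04} S. Gindikin, B. Kr\"otz and G. \'Olafsson, \emph{Holomorphic $H$-spherical distribution vectors in principal series representations}, Invent. Math. \textbf{158} (2004), 643--682; arXiv:math/0304175.

\bibitem{GKOd} S. Gindikin, B. Kr\"otz and G. \'Olafsson, \emph{Horospherical model for holomorphic discrete series and horospherical Cauchy transform}, Compos. Math. \textbf{142} (2006), 983--1008.

\bibitem{GKO} S. Gindikin, B. Kr\"otz and G. \'Olafsson, \emph{Holomorphic horospherical transform on non-compactly causal spaces}, Int. Math. Res. Not. (2006); arXiv:math/0601728.

\bibitem{HO} J. Hilgert and G. \'Olafsson, \emph{Causal Symmetric Spaces}, Academic Press, 1997.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{KO} B. Kr\"otz and E. Opdam, \emph{Analysis on the crown domain}, arXiv:math/0606213.

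\bibitem{KS} B. Kr\"otz and R. Stanton, \emph{Holomorphic extensions of representations: (I) automorphic functions}, Ann. of Math. \textbf{159} (2004), 641--724.

\bibitem{Si} T. Simon, \emph{Polynomial growth of holomorphic extensions of orbit maps of $K$-finite vectors at the boundary of the crown}, arXiv:2403.13572.

\bibitem{Vl} V. S. Vladimirov, \emph{Methods of the Theory of Functions of Many Complex Variables}, MIT Press, 1966.

\end{thebibliography}
\end{document}
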